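# A short proof that 3D sub-Laplacians have no point interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adami, Boscain, Franceschi and Prandi proved that the sub-Laplacian of a complete three-dimensional sub-Riemannian manifold remains essentially self-adjoint when a contact point is removed. We give a half-page proof that removing the point does not change the closure of the operator. It uses a linear change of coordinates, one rescaled bump function and the Cauchy–Schwarz inequality. The contact condition is not needed. The same argument covers every point of homogeneous dimension at least four, on a manifold of any dimension.

## 1. Introduction

Let $M$ be a connected smooth manifold without boundary, $\omega$ a smooth positive volume, and $X_1,\dots,X_m$ smooth real vector fields, not necessarily independent. Put

$$
\Delta=\sum_{i=1}^m\big(X_i^2+(\operatorname{div}_\omega X_i)X_i\big),
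\qquad
\mathcal D_p=\operatorname{span}\{X_1(p),\dots,X_m(p)\}.
$$

For $p\in M$, consider the two densely defined symmetric operators

$$
A=\Delta|_{C_c^\infty(M)},\qquad A_p=\Delta|_{C_c^\infty(M\setminus\{p\})}
$$

in $L^2(M,\omega)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of this space.

If the $X_i$ and their iterated brackets span every tangent space (Hörmander's condition), they define a sub-Riemannian structure. It is *complete* if its Carnot–Carathéodory distance $d$ is complete. In dimension three, $p$ is a *contact point* if $\mathcal D_p\ne T_pM$ but the vectors $X_i(p)$ and $[X_i,X_j](p)$ together span $T_pM$.

**Theorem 1.** *If $\dim M=3$ and $\mathcal D_p\neq T_pM$, then $A_p^*=A^*$. Hence $A_p$ and $A$ have the same closure and the same self-adjoint extensions.*

**Corollary 2.** *Let $M$ be a complete three-dimensional sub-Riemannian manifold with any smooth volume. If $\mathcal D_p\ne T_pM$, and in particular if $p$ is a contact point, then $A_p$ is essentially self-adjoint.*

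Corollary 2 contains the main theorem of Adami, Boscain, Franceschi and Prandi [1, Theorem 1.6], and its Heisenberg case [1, Theorem 1.7]. Theorem 1 contains their version without completeness [1, Theorem 5.1].

### Previous results

On a complete Riemannian manifold, $A_p$ is essentially self-adjoint exactly when $\dim M\ge4$; see [5]. I know of two proofs in the sub-Riemannian setting.

1. The original proof [1] first treats the Heisenberg group. It describes the deficiency space through derivatives of the Dirac mass and computes their noncommutative Fourier transforms in the Hermite basis. It then transfers the result to $M$ using a contact normal form, the Rothschild–Stein estimates and a localization of Sobolev spaces. The authors conjecture that the result also holds at non-contact points and in higher dimensions.

2. Colin de Verdière, Hillairet and Trélat [7], working on compact manifolds, prove the sharp statement: $A_p$ is essentially self-adjoint if and only if the homogeneous dimension $Q(p)$ is at least $4$. They deduce it from an expansion of the Green kernel near the diagonal. That expansion rests on their small-time asymptotics of hypoelliptic heat kernels [6].

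There is also related work on larger removable sets. Hinz, Masamune and Suzuki [9] characterize removability by the vanishing of a capacity, including on sub-Riemannian manifolds, and apply their theory to Carnot groups. Chousionis and Tyson [4] study removable sets for $L^q_{\rm loc}$ solutions of homogeneous left-invariant equations on Carnot groups.

### What is new

The contribution is the proof. Its two ingredients are classical. Testing an equation against shrinking cutoffs, and using absolute continuity of the integral at the critical exponent, is the removable-singularity method of Harvey and Polking [8], which [4] adapts to Carnot groups. Anisotropic boxes are standard in sub-Riemannian geometry [2].

The observation here is that this method applies directly to the variable-coefficient operator $\Delta$ after a *linear* change of coordinates. The only geometric estimate needed is that a smooth function vanishing at the origin is $O(|x|)$. There is therefore no model operator to analyse and no result to transfer from it. The proof of Theorem 1 uses no group structure, Fourier transform, normal form, subelliptic estimate, heat or Green kernel, or capacity. It does not even use Hörmander's condition, which both [1] and [7] assume.

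To pass to Corollary 2 we use, exactly as [1] does, Strichartz's theorem [12]: *on a complete sub-Riemannian manifold with a smooth volume, $A$ is essentially self-adjoint.* That theorem concerns the unpunctured manifold only. Its standard proof is recalled in the appendix.

## 2. The proof

*Proof of Theorem 1.* Fix $u\in C_c^\infty(M)$. Below, $\varepsilon\in(0,1)$ is small, and the constants in $O(\cdot)$ may depend on $u$ but not on $\varepsilon$.

**Step 1: a box.** Take coordinates $(x_1,x_2,x_3)$ centred at $p$. Since $\mathcal D_p\ne T_pM$, after a linear change we may assume that $dx_3$ vanishes on $\mathcal D_p$. Set

$$
(w_1,w_2,w_3)=(1,1,2),\qquad B_\varepsilon=\{x:\ |x_j|\le\varepsilon^{w_j}\text{ for all }j\}.
$$

Then $\omega(B_\varepsilon)=O(\varepsilon^4)$. Write $X_i=\sum_j a_{ij}\partial_j$. The $a_{ij}$ are smooth and $a_{i3}(0)=0$, so

$$
a_{ij}=O(\varepsilon^{w_j-1})\quad\text{on }B_\varepsilon. \tag{1}
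$$

**Step 2: a cutoff.** Fix $\chi\in C_c^\infty((-1,1)^3)$ equal to $1$ near $0$, and put

$$
u_\varepsilon(x)=u(x)\,\chi(x_1/\varepsilon,\;x_2/\varepsilon,\;x_3/\varepsilon^2),
$$

extended by zero to $M$. This function is supported in $B_\varepsilon$ and equals $u$ near $p$. By the product rule,

$$
u_\varepsilon=O(1),\qquad
\partial_ju_\varepsilon=O(\varepsilon^{-w_j}),\qquad
\partial_j\partial_lu_\varepsilon=O(\varepsilon^{-w_j-w_l}). \tag{2}
$$

In coordinates,

$$
\Delta=\sum_{i,j,l}a_{ij}a_{il}\,\partial_j\partial_l+\sum_j b_j\,\partial_j \tag{3}
$$

with smooth $b_j$. Applied to $u_\varepsilon$, each second-order term is $O(\varepsilon^{-2})$ by (1) and (2). So is each first-order term, because $w_j\le2$. Thus $\Delta u_\varepsilon$ is $O(\varepsilon^{-2})$ and is supported in a set of measure $O(\varepsilon^4)$. Hence there is a constant $C$, independent of $\varepsilon$, such that

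$$
\|u_\varepsilon\|+\|\Delta u_\varepsilon\|\le C. \tag{4}
$$

**Step 3: Cauchy–Schwarz.** Let $f\in\operatorname{Dom}(A_p^*)$ and $g=A_p^*f$. Since $u-u_\varepsilon\in C_c^\infty(M\setminus\{p\})$, we have $\langle f,\Delta(u-u_\varepsilon)\rangle=\langle g,u-u_\varepsilon\rangle$. By (4),

$$
|\langle f,\Delta u\rangle-\langle g,u\rangle|
=|\langle f,\Delta u_\varepsilon\rangle-\langle g,u_\varepsilon\rangle|
\le C\big(\|f\|_{L^2(B_\varepsilon)}+\|g\|_{L^2(B_\varepsilon)}\big).
$$

The right side tends to $0$ as $\varepsilon\to0$, because $f,g\in L^2$ and $\omega(B_\varepsilon)\to0$. So $\langle f,\Delta u\rangle=\langle g,u\rangle$.

Since $u\in C_c^\infty(M)$ was arbitrary, $A_p^*\subset A^*$. The reverse inclusion follows from $A_p\subset A$. Taking adjoints gives $\overline{A_p}=\overline A$, and a symmetric operator has the same self-adjoint extensions as its closure. ∎

*Proof of Corollary 2.* By Theorem 1, $\overline{A_p}=\overline A$. By Strichartz's theorem, $\overline A$ is self-adjoint. ∎

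This completes the proof of the main theorem of [1].

## 3. The same proof in every dimension

Let $n=\dim M$ and $k=\dim\mathcal D_p$. Let $\mathcal D^s_p$ be the span at $p$ of the brackets of the $X_i$ of length at most $s$, so that $\mathcal D_p^0=\{0\}$ and $\mathcal D^1_p=\mathcal D_p$. Under Hörmander's condition, the homogeneous dimension at $p$ is

$$
Q(p)=\sum_{s\ge1}s\,\big(\dim\mathcal D^s_p-\dim\mathcal D_p^{s-1}\big).
$$

**Theorem 3.** *We have $A_p^*=A^*$ in each of the following cases, whether or not Hörmander's condition holds:*

- *(a) $2n-k\ge4$;*
- *(b) $n=2$, $k=1$ and $\mathcal D_p^2=\mathcal D_p$.*

*In particular, on any sub-Riemannian manifold, $A_p^*=A^*$ whenever $Q(p)\ge4$. If the manifold is also complete, then $A_p$ is essentially self-adjoint.*

*Proof.* In each case we choose coordinates centred at $p$ and weights $w_j\ge 1$. We define $B_\varepsilon$ as before and put

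$$
u_\varepsilon(x)=u(x)\,\chi(x_1/\varepsilon^{w_1},\dots,x_n/\varepsilon^{w_n}),
$$

where $\chi\in C_c^\infty((-1,1)^n)$ equals $1$ near $0$. Then (2) and (3) still hold. It suffices to check (4), since Step 3 then applies unchanged.

(a) Choose coordinates in which $dx_{k+1},\dots,dx_n$ vanish on $\mathcal D_p$. Put $w_j=1$ for $j\le k$ and $w_j=2$ for $j>k$. Since $a_{ij}(0)=0$ for $j>k$, estimate (1) holds. Also $\omega(B_\varepsilon)=O(\varepsilon^{2n-k})=O(\varepsilon^4)$. So Step 2 gives (4).

(b) Renumber the fields so that $X_1(p)\ne0$, and choose coordinates with $X_1=\partial_1$. Take $(w_1,w_2)=(1,3)$, so that again $\omega(B_\varepsilon)=O(\varepsilon^4)$. Both $X_i(p)$ and $[X_1,X_i](p)$ are multiples of $\partial_1$, which means that

$$
a_{i2}(0)=\partial_1a_{i2}(0)=0.
$$

By Taylor's formula, $a_{i2}=O(x_1^2+|x_2|)=O(\varepsilon^2)$ on $B_\varepsilon$. This gives (1).

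The only term of $\Delta u_\varepsilon$ not covered by Step 2 is $b_2\partial_2u_\varepsilon$. Its coefficient

$$
b_2=\sum_i\big(a_{i1}\partial_1a_{i2}+a_{i2}\partial_2a_{i2}+(\operatorname{div}_\omega X_i)\,a_{i2}\big)
$$

vanishes at $0$, so it is $O(\varepsilon)$ on $B_\varepsilon$. Therefore $b_2\partial_2u_\varepsilon=O(\varepsilon^{-2})$, and (4) follows.

Finally, assume Hörmander's condition. Then $k\ge1$, because brackets of fields vanishing at $p$ also vanish at $p$. If (a) fails, then either $k=n\le3$ or $(n,k)=(2,1)$. In the first case $Q(p)=n\le3$. In the second case $Q(p)=3$ unless (b) holds. So $Q(p)\ge4$ implies (a) or (b). The last assertion follows from Strichartz's theorem. ∎

Case (a) includes every point when $n\ge4$, and every point with $\mathcal D_p\neq T_pM$ when $n=3$. It thus gives the extension to non-contact points and higher dimensions conjectured in [1]. An example of case (b) is $\partial_x^2+x^4\partial_y^2$ at the origin of $\mathbb R^2$.

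Theorem 3 recovers the whole "if" direction of the criterion in [7]. The "only if" direction, which is not reproved here, shows that the threshold $Q(p)\ge4$ is sharp.

## Appendix. Strichartz's theorem

This appendix is not new, and Theorem 1 does not depend on it. Let $M$ be a complete sub-Riemannian manifold. We use three standard facts.

- A symmetric operator $T\ge1$ is essentially self-adjoint if $\ker T^*=\{0\}$ [11, Theorem X.26].
- Under Hörmander's condition, distributional solutions of $\Delta f=f$ are smooth [10].
- Closed balls in a complete, locally compact length space, such as $(M,d)$, are compact [3, §2.5].

Apply the first fact to $T=1-A$. We must show that every $f\in L^2$ with $\Delta f=f$ vanishes. Such an $f$ is smooth, and we may assume it is real.

Fix $o\in M$ and $R>0$, and let $\eta=\max\{0,\,1-d(o,\cdot)/R\}$. This function is compactly supported and $1/R$-Lipschitz. The flow $\Phi_t$ of $X_i$ satisfies $d(q,\Phi_t(q))\le|t|$, so it exists for all time and $|\eta\circ\Phi_t-\eta|\le|t|/R$. For any smooth $\varphi$, a change of variables then gives

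$$
\left|\int\eta^2\operatorname{div}_\omega(\varphi X_i)\,d\omega\right|
=\lim_{t\to0}\left|\int\frac{\eta^2\circ\Phi_{-t}-\eta^2}{t}\,\varphi\,d\omega\right|
\le\frac2R\int\eta\,|\varphi|\,d\omega .
$$

Take $\varphi=f\,X_if$ and sum over $i$. Since $\sum_i\operatorname{div}_\omega\big(f(X_if)X_i\big)=f^2+\sum_i(X_if)^2$, we obtain

$$
\int\eta^2\Big(f^2+\sum_i(X_if)^2\Big)d\omega
\le\frac2R\sum_i\int\eta\,|f|\,|X_if|\,d\omega
\le\sum_i\int\eta^2(X_if)^2\,d\omega+\frac m{R^2}\|f\|^2 .
$$

Hence $\int\eta^2f^2\,d\omega\le mR^{-2}\|f\|^2$. As $R\to\infty$, $\eta$ increases to $1$, so $f=0$. ∎
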